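\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\Mcrit}{M_{\rm c}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Mass concentration for the boson star equation]{A short proof of mass concentration for \\ the $L^2$-critical boson star equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Lenzmann and Lewin on finite-time blowup for
$$
i\pt_t u=\sqrt{-\Delta+m^2}\,u-(|x|^{-1}\ast|u|^2)u
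$$
in three space dimensions: at the blowup time, $u$ has a weak $L^2$-limit, and $|u|^2$ converges to a measure with an atom of at least the critical mass. The measure is obtained by testing against plane waves. The atom is obtained by averaging the sharp interpolation inequality over the translates of one cutoff function. Neither a profile decomposition nor Calder\'on's commutator theorem is needed.

We also reprove their theorem on radial solutions, in a stronger form: away from the origin the solution converges strongly in $H^{1/2}$, with no moment condition on the initial datum.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This note concerns the behavior at the blowup time of solutions to the boson star equation
\begin{equation}\label{eq:pde}
\left\{\begin{array}{ll}
i\pt_t u=\sqrt{-\Delta+m^2}\,u-(|x|^{-1}\ast|u|^2)u, & (t,x)\in[0,T)\times\R^3,\\[1ex]
u(0,\cdot)=u_0\in H^{1/2}(\R^3),
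\end{array}\right.
\end{equation}
with a parameter $m\geq0$. The equation is a mean-field model for a star made of gravitating relativistic bosons \cite{LiYa87,ElSc07}, and blowup corresponds to the collapse of the star.

We start with the two facts about \eqref{eq:pde} on which we rely. Put
$$
\cK(f):=\big\||\nabla|^{1/2}f\big\|_{L^2}^2,\qquad
\cD(f):=\iint_{\R^3\times\R^3}\frac{|f(x)|^2|f(x')|^2}{|x-x'|}\,dx\,dx'.
$$
The first fact is the local theory of \cite{Le07}. Problem \eqref{eq:pde} has a unique maximal solution $u\in C^0([0,T);H^{1/2})\cap C^1([0,T);H^{-1/2})$, whose mass and energy
$$
M=\|u(t)\|_{L^2}^2,\qquad E=\tfrac12\big\langle u(t),\sqrt{-\Delta+m^2}\,u(t)\big\rangle-\tfrac14\cD(u(t))
$$
do not depend on $t$. If $T<+\infty$, then $\|u(t)\|_{H^{1/2}}\to+\infty$ as $t\to T^-$, and we say that $u$ \emph{blows up} at time $T$. Such solutions were shown to exist in \cite{FrLe07}.

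The second fact is the interpolation inequality \cite{LiYa87,Le07}
\begin{equation}\label{eq:GN}
\cD(f)\leq\frac{2}{\Mcrit}\,\|f\|_{L^2}^2\,\cK(f)\qquad\text{for all } f\in H^{1/2}(\R^3).
\end{equation}
The \emph{critical mass} $\Mcrit>0$ is the largest number for which \eqref{eq:GN} holds. It equals $\|Q\|_{L^2}^2$ for a ground state $Q$ of $\sqrt{-\Delta}\,Q+Q=(|x|^{-1}\ast|Q|^2)Q$, but ground states play no role below.

\subsection{Description of blowup}
Our purpose is to give a short proof of the following result, which is the main theorem of Lenzmann and Lewin \cite[Theorem 1]{LeLe11}. Weak convergence of measures always means convergence against all bounded continuous functions.

\begin{thm}[\bf General Case]\label{thm:nonrad}
Let $m\geq0$, and let $u$ be a solution of \eqref{eq:pde} that blows up at a time $0<T<+\infty$.
\begin{enumerate}
\item[$(i)$] {\bf Weak $L^2$-limit:} As $t\to T^-$, the functions $u(t)$ converge weakly in $L^2(\R^3)$ and strongly in $H^{-1/2}(\R^3)$ to a unique $u_*\in L^2(\R^3)$.
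\smallskip
\item[$(ii)$] {\bf Blowup measure:} As $t\to T^-$, the measures $|u(t)|^2dx$ converge weakly to a unique positive regular Borel measure $\mu$, and $\mu(\R^3)=M$.
\smallskip
\item[$(iii)$] {\bf Concentration point:} We have $\mu(\{x_*\})\geq\Mcrit$ for at least one $x_*\in\R^3$.
\end{enumerate}
\end{thm}

\noindent
We also prove the radial theorem \cite[Theorem 2]{LeLe11}, with an improvement in its last assertion.

\begin{thm}[\bf Radial Case]\label{thm:rad}
In the setting of Theorem \ref{thm:nonrad}, assume that $u_0$ is radial.
\begin{enumerate}
\item[$(i)$] For each $R>0$, we have $u(t)\to u_*$ strongly in $L^2(\R^3\setminus B(0,R))$ as $t\to T^-$.
\smallskip
\item[$(ii)$] There is $M_*\geq\Mcrit$ such that $\mu=M_*\delta_0+|u_*|^2dx$.
\smallskip
\item[$(i')$] If $\varphi\in W^{1,\infty}(\R^3)$ and $0\notin\supp\varphi$, then $\varphi u(t)\to\varphi u_*$ strongly in $H^{1/2}(\R^3)$ as $t\to T^-$.
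\end{enumerate}
\end{thm}

\subsubsection*{Regularity away from the Origin}
In \cite{LeLe11}, Part $(i')$ is proved under the extra hypothesis $xu_0\in H^{1/2}$, by means of the virial estimate of \cite{FrLe07}. The convergence obtained there is weak in $H^{1/2}$ and strong in $H^s$ for $s<1/2$. The authors expected the hypothesis to be unnecessary, and Theorem \ref{thm:rad} confirms this. (We understand their cutoff functions to have bounded gradient. Without a restriction of this kind, $\varphi u(t)$ need not belong to $H^{1/2}$.)

\subsubsection*{Scope}
We do not discuss the Hartree systems mentioned in \cite{LeLe11}, nor the conjecture stated there for nonradial data. A proof of the corresponding conjecture for the nonlinear Schr\"odinger equation (NLS) has recently been announced in \cite{Zh26}.

\subsection{Comments on the proofs}
Most of the work in \cite{LeLe11} goes into Part $(iii)$ of Theorem \ref{thm:nonrad}. The solution is rescaled and split into bumps that move apart, and a contradiction follows if every bump has mass below $\Mcrit$. This requires a concentration-compactness theory in $H^{1/2}$, with commutator bounds and localization formulas for fractional Laplacians. The strategy comes from the theory of NLS, see \cite{MeTs90} and especially \cite{HmKe05}, and it is also the one used for the fractional NLS in \cite{Di18}.

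We replace all of this by Lemma \ref{lem:local} below. It says that in \eqref{eq:GN} the total mass may be replaced by the largest mass in a ball of given radius, with an arbitrarily small loss in the constant and a bounded error. Inequalities of this type with a non-sharp constant go back to Lions \cite{Li84}, and one of them is an ingredient in \cite{LeLe11}. With the nearly sharp constant, concentration follows directly from the conservation of energy. The lemma is proved by averaging over the translates of a cutoff. This device is the sliding localization of Conlon, Lieb and Yau \cite{CoLiYa88}, and our bound on the averaged kinetic energy is the coherent state computation familiar from \cite{LiTh84,LiYa87}.

For Part $(ii)$ we keep the idea of \cite{LeLe11} that mass travels at finite speed. There it is expressed through Calder\'on's theorem \cite{Ca65}, followed by separate arguments for tightness and uniqueness. We use it only for plane waves, where it is the triangle inequality, and then apply L\'evy's continuity theorem.

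The $H^{-1}$ bound behind Theorem \ref{thm:nonrad}$(i)$ is taken from \cite{LeLe11}, and so is the use of Newton's theorem and Duhamel's formula for Theorem \ref{thm:rad}$(i)$--$(ii)$. We include these short arguments in full. For Part $(i')$ we use a cutoff that moves faster than the solution, as is customary in hyperbolic energy estimates and in propagation estimates. See \cite{BrFaGr25} for the latter and for maximal velocity bounds in $L^2$ for the boson star equation.

\bigskip
\noindent\textbf{Conventions.}
We write $p=-i\nabla$ and
$$
a(\xi)=\sqrt{|\xi|^2+m^2},\qquad A=a(p),\qquad \Lambda=\sqrt{1-\Delta},\qquad V(t)=|x|^{-1}\ast|u(t)|^2,
$$
so that \eqref{eq:pde} reads $i\pt_tu=Au-Vu$. The Fourier transform is unitary, the $L^2$ product $\langle\cdot,\cdot\rangle$ is linear in its second argument, and $\|f\|_{H^s}=\|\Lambda^sf\|_{L^2}$. Constants implicit in $\lesssim$ may depend on $m$, on $M$ and on the chosen cutoffs, but never on $t$.

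\section{Proof of Theorem \ref{thm:nonrad}}\label{sec:nonrad}

\subsection*{Step 1 (Weak $L^2$-Limit)}
The inequalities of Minkowski and Hardy give, for $\phi\in H^1$,
$$
\|V\phi\|_{L^2}\leq\int_{\R^3}\Big\|\frac{\phi}{|\cdot-y|}\Big\|_{L^2}|u(t,y)|^2\,dy\leq2M\|\nabla\phi\|_{L^2}.
$$
By duality $\|Vu\|_{H^{-1}}\lesssim1$. Since also $\|Au\|_{H^{-1}}\lesssim1$, we get $\|\pt_tu\|_{H^{-1}}\lesssim1$, and therefore
$$
\|u(t)-u(s)\|_{H^{-1/2}}^2\leq\|u(t)-u(s)\|_{L^2}\|u(t)-u(s)\|_{H^{-1}}\lesssim|t-s|.
$$
Thus $u(t)$ has a limit $u_*$ in $H^{-1/2}$ as $t\to T^-$. As $u(t)$ is bounded in $L^2$, the limit lies in $L^2$ and is also the weak $L^2$-limit. This is Part $(i)$.

\subsection*{Step 2 (Blowup Measure)}
For $k\in\R^3$, let $e_k$ denote multiplication by $e^{ik\cdot x}$. It shifts frequencies by $k$, and $a$ is $1$-Lipschitz. Hence
\begin{equation}\label{eq:plane}
[A,e_k]=e_k\big(a(p+k)-a(p)\big),\qquad\big\|[A,e_k]\big\|_{L^2\to L^2}\leq|k|.
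\end{equation}
Consider the characteristic function $\Phi(t,k):=\int e^{ik\cdot x}|u(t,x)|^2dx=\langle u,e_ku\rangle$. We may differentiate it in $t$, because $u\in C^0_tH^{1/2}\cap C^1_tH^{-1/2}$ and $e_k$ is bounded on $H^{\pm1/2}$. The real potential $V$ commutes with $e_k$ and drops out, so that
$$
|\pt_t\Phi(t,k)|=\big|\langle u,[A,e_k]u\rangle\big|\leq M|k|.
$$
Consequently $\Phi(t,k)$ has a limit $\Phi_*(k)$ as $t\to T^-$, and $|\Phi_*(k)-\Phi(0,k)|\leq TM|k|$. In particular, $\Phi_*$ is continuous at $k=0$ and $\Phi_*(0)=M$.

L\'evy's continuity theorem \cite[Chapter 5]{Ka02} states that if the characteristic functions of a sequence of probability measures converge pointwise to a function that is continuous at $0$, then the measures converge weakly to the probability measure having this limit as its characteristic function. We apply it to $M^{-1}|u(t_n)|^2dx$, for any sequence $t_n\to T^-$. The limit is determined by $\Phi_*$, so it does not depend on the sequence. Thus $|u(t)|^2dx\weakto\mu$ for a positive measure $\mu$ of mass $M$. Finite Borel measures on $\R^3$ are regular, and Part $(ii)$ follows.

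\subsection*{Step 3 (Concentration Point)}
For $R>0$, let
$$
N_R(f):=\sup_{y\in\R^3}\int_{B(y,R)}|f|^2 .
$$

\begin{lemma}[Localized interpolation inequality]\label{lem:local}
For each $\eps>0$ there is a constant $C_\eps$ such that, for all $R>0$ and $f\in H^{1/2}(\R^3)$,
\begin{equation}\label{eq:local}
\cD(f)\leq\frac{2(1+\eps)}{\Mcrit}\,N_R(f)\,\cK(f)+\frac{C_\eps}{R}\,\|f\|_{L^2}^4 .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $f$ by $R^{3/2}f(R\,\cdot)$, we may assume $R=1$. Take $\eta\in C_c^\infty(B(0,1))$ with $0\leq\eta\leq1$, so close to the indicator function of the ball that $0<\int\eta^2\leq(1+\eps)\int\eta^4$. Put $f_y:=\eta(\cdot-y)f$. Since $\|f_y\|_{L^2}^2\leq N_1(f)$, inequality \eqref{eq:GN} gives
\begin{equation}\label{eq:fy}
\cD(f_y)\leq\frac{2}{\Mcrit}\,N_1(f)\,\cK(f_y)\qquad\text{for all } y\in\R^3.
\end{equation}
We integrate both sides over $y$.

On the right, we have $\widehat{f_y}(\xi)=(2\pi)^{-3/2}\int e^{-ik\cdot y}\,\widehat\eta(k)\widehat f(\xi-k)\,dk$. Plancherel's theorem in the variable $y$ and the triangle inequality yield
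$$
\int\cK(f_y)\,dy=\iint|\xi+k|\,|\widehat f(\xi)|^2|\widehat\eta(k)|^2\,d\xi\,dk
\leq\|\eta\|_{L^2}^2\,\cK(f)+\cK(\eta)\,\|f\|_{L^2}^2 .
$$
On the left, the function $h(z):=\int\eta(y+z)^2\eta(y)^2dy$ appears. It is Lipschitz, so $h(z)\geq h(0)-L|z|$ for some $L=L(\eta)$, and
$$
\int\cD(f_y)\,dy=\iint\frac{h(x-x')}{|x-x'|}\,|f(x)|^2|f(x')|^2\,dx\,dx'\geq h(0)\,\cD(f)-L\|f\|_{L^2}^4 .
$$
Insert both bounds in the integral of \eqref{eq:fy} and divide by $h(0)=\int\eta^4$. Since $\|\eta\|_{L^2}^2\leq(1+\eps)h(0)$ and $N_1(f)\leq\|f\|_{L^2}^2$, we arrive at \eqref{eq:local}.
\end{proof}

Let $\kappa(t):=\cK(u(t))$, which tends to $+\infty$ as $t\to T^-$, and let $R(t):=\kappa(t)^{-1/2}$. Conservation of energy and $A\geq|\nabla|$ imply $\cD(u(t))\geq2\kappa(t)-4E$. Lemma \ref{lem:local} therefore gives
$$
\frac{1+\eps}{\Mcrit}\,N_{R(t)}(u(t))\geq1-\frac{2E}{\kappa(t)}-\frac{C_\eps M^2}{2\sqrt{\kappa(t)}} .
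$$
Letting first $t\to T^-$ and then $\eps\to0$, we find $\liminf_{t\to T^-}N_{R(t)}(u(t))\geq\Mcrit$. So there are times $t_n\to T^-$ and balls $B_n=B(y_n,R(t_n))$, with radii tending to zero, such that $\liminf_n\int_{B_n}|u(t_n)|^2\geq\Mcrit$. By weak convergence, every closed set $S$ that contains infinitely many $B_n$ satisfies
\begin{equation}\label{eq:closed}
\mu(S)\geq\limsup_{n\to\infty}\int_S|u(t_n)|^2\geq\Mcrit .
\end{equation}
If $(y_n)$ were unbounded, \eqref{eq:closed} would apply to $S=\{|x|\geq\ell\}$ for every $\ell$, which is impossible because $\mu$ is finite. Hence $(y_n)$ has an accumulation point $x_*$, and \eqref{eq:closed} applies to every closed ball centered at $x_*$. Shrinking the ball, we obtain $\mu(\{x_*\})\geq\Mcrit$. This proves Part $(iii)$, and with it Theorem \ref{thm:nonrad}. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:rad}}\label{sec:rad}

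By uniqueness, $u(t)$ is radial for all $t$. For $r>0$, set
$$
V_r(t,x):=\int_{\R^3}\frac{|u(t,y)|^2}{\max(|x|,|y|,r)}\,dy .
$$
Newton's theorem \cite[Theorem 9.7]{LiLo01} shows that $V=V_r$ for $|x|\geq r$. The kernel is bounded by $r^{-1}$ and is $r^{-2}$-Lipschitz in $x$, so $t\mapsto V_r(t)$ is bounded and continuous in $W^{1,\infty}$. We shall often use the estimate
\begin{equation}\label{eq:mult}
\|\varphi f\|_{H^{1/2}}\lesssim\|\varphi\|_{W^{1,\infty}}\|f\|_{H^{1/2}},
\end{equation}
which follows by interpolation between $L^2$ and $H^1$.

Let $\chi(t,x)$ be a smooth real function that vanishes for $|x|\leq r$ and equals $1$ outside a fixed ball. Multiplying \eqref{eq:pde} by $\chi$, we get
\begin{equation}\label{eq:Duhamel}
\frac{d}{dt}\big(e^{itA}\chi u\big)=e^{itA}F_\chi,\qquad F_\chi:=iV_r\,\chi u+i[A,\chi]u+(\pt_t\chi)u .
\end{equation}
The commutator is estimated in Lemma \ref{lem:comm} of the appendix. By that lemma and \eqref{eq:mult}, the function $F_\chi$ is continuous in $t<T$ with values in $H^{1/2}$, so \eqref{eq:Duhamel} holds in $H^{1/2}$.

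\subsection*{Step 1 (Strong $L^2$-Convergence)}
Given $R>0$, take $r=R/2$ and a time-independent $\chi$ with $\chi=1$ for $|x|\geq R$. By Lemma \ref{lem:comm}, $F_\chi$ is bounded in $L^2$. Hence $e^{itA}\chi u(t)$ is Lipschitz in $L^2$, and $\chi u(t)$ converges in $L^2$ as $t\to T^-$. The limit must be $\chi u_*$, which proves Part $(i)$.

It follows that $\mu=|u_*|^2dx$ on $\R^3\setminus\{0\}$. The atom given by Theorem \ref{thm:nonrad} can therefore only lie at the origin, which proves Part $(ii)$.

\subsection*{Step 2 (Energy Bound away from the Origin)}
We now let the cutoff recede from the origin. By \eqref{eq:mult}, there is an absolute constant $c>0$ such that
\begin{equation}\label{eq:speed}
|\langle f,2x\cdot p\,f\rangle|\leq2\sum_{j=1}^3\|x_jf\|_{H^{1/2}}\|p_jf\|_{H^{-1/2}}\leq c\,\langle f,\Lambda f\rangle
\end{equation}
whenever $f\in H^{1/2}$ is supported in $\{|x|\leq1\}$.

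Choose a real $b\in C^\infty((0,\infty))$ with $b(s)=1/s$ near $0$ and $b(s)=0$ for $s\geq1$. Put $\theta(s):=\exp(-\int_s^\infty b^2)$ and $\gamma(s):=b(s)\theta(s)$ for $s>0$, and extend both functions by zero. They are smooth, because $\theta$ is a multiple of $e^{-1/s}$ for small $s>0$. Moreover $\theta=1$ on $[1,\infty)$, $\supp\gamma\subset[0,1]$, and $\theta\theta'=\gamma^2$.

Fix $0<r\leq1/2$ and $t_0\in[0,T)$ with $c(T-t_0)\leq r^2$. For $t_0\leq t<T$, define
$$
\sigma:=\frac{|x|^2-c(t-t_0)}{r^2}-1,\qquad\chi:=\theta(\sigma),\qquad g:=\frac{\gamma(\sigma)}{r}.
$$
Then $\chi=0$ for $|x|\leq r$, while $\chi=1$ and $g=0$ for $|x|\geq2r$. The functions $1-\chi$, $\pt_t\chi$ and $g$ are bounded in $H^4$ uniformly in $t$, and
$$
\chi\nabla\chi=2x\,g^2,\qquad\chi\,\pt_t\chi=-c\,g^2 .
$$
Let us write $X\equiv Y$ if the operator $X-Y$ is bounded on $L^2$ uniformly in $t$. Lemma \ref{lem:comm} gives $i\Lambda[A,\chi]\equiv\nabla\chi\cdot p$ and $[\Lambda,\pt_t\chi]\equiv[\Lambda,g]\equiv0$. Since also $[x\cdot p,g]\equiv0$, we have
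$$
\chi\Lambda\big(i[A,\chi]+\pt_t\chi\big)\equiv\chi\nabla\chi\cdot p+\chi(\pt_t\chi)\Lambda=g^2(2x\cdot p-c\Lambda)\equiv g(2x\cdot p-c\Lambda)g .
$$
By \eqref{eq:speed}, the expectation of the last operator in the state $u(t)$ has nonpositive real part. As $e^{itA}$ is unitary on $H^{1/2}$, we deduce from \eqref{eq:Duhamel} and \eqref{eq:mult} that
$$
\frac12\frac{d}{dt}\|\chi u\|_{H^{1/2}}^2=\re\langle\chi u,\Lambda F_\chi\rangle\leq C\|\chi u\|_{H^{1/2}}^2+C,
$$
with $C$ independent of $t$. By Gronwall's lemma, $\chi u$ is bounded in $H^{1/2}$ on $[t_0,T)$.

\subsection*{Step 3 (Strong $H^{1/2}$-Convergence)}
Let $\varphi$ be as in Part $(i')$. Choose $0<r\leq1/2$ and a smooth real function $\zeta(x)$ that vanishes for $|x|\leq2r$ and equals $1$ on $\supp\varphi$ and outside some ball. With $\chi$ as in Step 2, the functions $\zeta u=\zeta\chi u$ and $u\nabla\zeta=\chi u\nabla\zeta$ are bounded in $H^{1/2}$ on $[t_0,T)$. By \eqref{eq:mult} and \eqref{eq:commH}, so is $F_\zeta$. The argument of Step 1, now carried out in $H^{1/2}$, shows that $\zeta u(t)\to\zeta u_*$ in $H^{1/2}$. Multiplying by $\varphi$ and using \eqref{eq:mult} once more, we obtain Part $(i')$. Theorem \ref{thm:rad} is proved. \hfill$\blacksquare$

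\appendix
\section{Commutators with Smooth Functions}\label{app:comm}

The following elementary bounds, used only for Theorem \ref{thm:rad}, are obtained by superposing \eqref{eq:plane}.

\begin{lemma}[Commutator bounds]\label{lem:comm}
Let $f$ be the sum of a constant and a function $f_0\in C_c^\infty(\R^3)$. Then the operators
$$
[A,f],\qquad[\Lambda,f],\qquad i\Lambda[A,f]-\nabla f\cdot p
$$
are bounded on $L^2$, with norms at most $C\|f_0\|_{H^4}$, where $C$ depends only on $m$. Moreover, for $v\in H^{1/2}$,
\begin{equation}\label{eq:commH}
\big\|[A,f]v\big\|_{H^{1/2}}\leq C\|v\nabla f\|_{H^{1/2}}+C\|f_0\|_{H^4}\|v\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $f_0=\int\beta(k)e_k\,dk$. The Cauchy--Schwarz inequality gives $\int(1+|k|^2)|\beta(k)|\,dk\leq C\|f_0\|_{H^4}$. By \eqref{eq:plane},
\begin{align*}
[A,f]&=\int\beta(k)\,e_k\big(a(p+k)-a(p)\big)\,dk,\\
[A,[A,f]]&=\int\beta(k)\,e_k\big(a(p+k)-a(p)\big)^2\,dk,
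\end{align*}
so both operators have norm at most $C\|f_0\|_{H^4}$. Taking $m=1$ gives the bound for $[\Lambda,f]$. Next, on $\bigcap_sH^s$ we have
$$
2A[A,f]=[A^2,f]+[A,[A,f]]=-2i\,\nabla f\cdot p-\Delta f+[A,[A,f]] .
$$
Since $\Lambda-A$ is bounded and $\|\Delta f\|_{L^\infty}\leq C\|f_0\|_{H^4}$, the bound for the third operator follows. Finally, \eqref{eq:commH} is a consequence of this bound and of the identities $\|[A,f]v\|_{H^{1/2}}=\|\Lambda[A,f]v\|_{H^{-1/2}}$ and $\nabla f\cdot p\,v=p\cdot(v\nabla f)+i(\Delta f)v$.
\end{proof}

\end{document}
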